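# A short proof of the uniform Laplace approximation for sparse generalized linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barber, Drton and Tan proved that the Laplace approximation to the marginal likelihood is accurate simultaneously for all sparse submodels of a high-dimensional generalized linear model. We give a short, self-contained proof of their whole theorem. Jensen's inequality reduces the approximation error to a third moment, and one rescaling of the integration variable bounds that moment. No integral is split into a central part and a tail. The proof also removes the powers of $\log n$ from the error bound and from the sample size condition.

## 1. The theorem

Let $Y_1,\dots,Y_n$ be independent, with $Y_i$ having density $\exp\{y\theta_i-b(\theta_i)\}$ with respect to a fixed measure on $\mathbb R$. The natural parameter space is $\mathbb R$, so $b$ is smooth and convex. Here $\theta_i=X_i^T\beta_0$, the vectors $X_i\in\mathbb R^p$ are deterministic, and the support $J_0$ of $\beta_0$ has at most $q$ elements, where $q\ge1$. The log-likelihood and its negative Hessian are
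$$
\ell(\beta)=\sum_{i=1}^n\bigl(Y_iX_i^T\beta-b(X_i^T\beta)\bigr),\qquad
H(\beta)=\sum_{i=1}^n b''(X_i^T\beta)\,X_iX_i^T .
$$
Note that $H$ is not random.

For $J\subset\{1,\dots,p\}$, identify $\mathbb R^J$ with the vectors supported on $J$. Let $H_J$ be the $J\times J$ submatrix of $H$, and let $\hat\beta_J$ be the maximizer of $\ell$ on $\mathbb R^J$ (the MLE). We write $\|\cdot\|$ for the Euclidean and spectral norms. The assumptions are those of [1].

* **(A1)** $\|\beta_0\|\le a_0$.
* **(A2)** There are positive functions $c_{\rm lower}$ (decreasing) and $c_{\rm upper}$ (increasing) such that, for $|J|\le 2q$ and $\beta\in\mathbb R^J$,
$$c_{\rm lower}(\|\beta\|)\,I\preceq \tfrac1nH_J(\beta)\preceq c_{\rm upper}(\|\beta\|)\,I.$$
* **(A3)** $\|H_J(\beta)-H_J(\beta')\|\le nK\|\beta-\beta'\|$ for $|J|\le2q$ and $\beta,\beta'\in\mathbb R^J$. (In [1], $K$ is called $c_{\rm change}$.)

Each model $J$ with $|J|\le q$ has a prior density $f_J$ on $\mathbb R^J$. The conditions on the priors involve constants $F_1,F_2\ge0$ and a radius $R$.

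* **(B1)** $\log f_J$ is $F_1$-Lipschitz on the ball $\|\beta\|\le R$.
* **(B2)** $\log f_J(\beta)-\log f_J(0)\le F_2$ for all $\beta\in\mathbb R^J$.

Define
$$
\mathrm{Evidence}(J)=\int_{\mathbb R^J}e^{\ell(\beta)}f_J(\beta)\,d\beta,\qquad
\mathrm{Laplace}(J)=e^{\ell(\hat\beta_J)}f_J(\hat\beta_J)\left(\frac{(2\pi)^{|J|}}{\det H_J(\hat\beta_J)}\right)^{1/2}.
$$

**Theorem 1** (Barber, Drton and Tan [1, Theorem 1]). *Assume (A1)–(A3). There are positive constants $\nu,c_{\rm sample},a_{\rm MLE}$, depending only on $(a_0,c_{\rm lower},c_{\rm upper},K)$, with the following property. If*
$$n\ge c_{\rm sample}\,q^3\max\{\log p,\log^3n\},$$
*then with probability at least $1-p^{-\nu}$ the following hold for all $J$ with $|J|\le q$.*

*(i) $\|\hat\beta_J\|\le a_{\rm MLE}$.*

*(ii) If the priors satisfy (B1) with $R\ge a_{\rm MLE}+1$ and (B2), then*
$$
\left|\frac{\mathrm{Evidence}(J)}{\mathrm{Laplace}(J)}-1\right|\le c_{\rm Laplace}\sqrt{\frac{|J|^3\log^3n}{n}},
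$$
*where $c_{\rm Laplace}$ depends only on $(a_0,c_{\rm lower},c_{\rm upper},K,F_1,F_2)$.*

## 2. Previous work and what is new

### Previous work

The paper [1] has a precursor in [2]. Its proof of part (i) imports score and likelihood bounds from [3]. Those bounds were proved for logistic regression, and [1] notes that their proofs extend. Its proof of part (ii) cuts the integral along an ellipsoid of radius $\sqrt{5|J|\log n}$ and estimates the two pieces separately.

Later work treats related problems in dimension $d$.

* Helin and Kretschmann [4], Spokoiny [5], and Katsevich and Spokoiny [6] bound the total variation distance between a posterior and its Gaussian approximation. Up to tail terms and model-dependent factors, the rate is $\sqrt{d^3/n}$ in [4, 5] and $d/\sqrt n$ in [6]. In [5, 6], $d$ can be an effective dimension.
* For the integral itself, Katsevich [7] obtains relative error of order $d^2/n$. Katsevich and Katsevich [8] expand its logarithm in regimes arbitrarily close to $d=o(n)$. These sharper results need at least fourth-order control of the exponent and second-order control of the prefactor, which (A3) and (B1) do not provide.
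* Lee, Chae and Martin [9] prove a Laplace approximation for sparse generalized linear models with a data-dependent Gaussian prior.

The proofs in [4–8] also combine a local estimate with separate tail estimates. I know of no proof of Theorem 1, under its own hypotheses, that is simpler than the original.

### What is new

The contribution is the proof in Section 3. It uses Taylor's formula, convexity, and the inequalities of Markov and Jensen, and it quotes no result from the works above.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Good event | Bounds over all sparse models, imported from [3] | Markov's inequality for $2p$ scalars |
| Central region | Truncated Gaussian integral and the Laurent–Massart $\chi^2$ bound | Jensen's inequality on the whole space and one rescaling |
| Tail region | Polar coordinates, an incomplete gamma inequality and Stirling's bound | Not needed |

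The proof gives a stronger statement with explicit constants. Put
$$
m=c_{\rm lower}(a_0+1),\qquad M=c_{\rm upper}(a_0+1),\qquad a=1+2a_0+\frac{2Ma_0^2}{m},
$$
$$
\mu=c_{\rm lower}(a+1),\qquad B=e^{F_1(a+1)+F_2}.
$$
By (A2), $m\le M$.

**Theorem 2.** *Assume (A1)–(A3). With probability at least $1-2p\exp\{-nm^2/(64Mq)\}$, the following hold for all $J$ with $d:=|J|\le q$.*

*(i) The MLE $\hat\beta_J$ exists, is unique, and satisfies $\|\hat\beta_J\|\le a$.*

*(ii) Suppose that $\rho:=\sqrt{12d/(\mu n)}\le1$, and that $f_J$ satisfies (B1) with $R\ge a+1$ and (B2). Then*
$$
\frac{\mathrm{Evidence}(J)}{\mathrm{Laplace}(J)}=e^{\xi}(1+\eta),\qquad\text{where}\quad |\xi|\le \tfrac13nK\rho^3,\quad |\eta|\le2B\rho .
$$

Section 3.4 deduces Theorem 1. In fact it obtains error $c_{\rm Laplace}\sqrt{|J|^3/n}$, for any prescribed $\nu>0$, assuming only $n\ge c_{\rm sample}\,q^3\log p$.

### Credit for the ingredients

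The two-sided use of Jensen's inequality is the Gibbs–Bogoliubov inequality of statistical mechanics; see [10]. The rescaling in Lemma 3 is a standard device for log-concave densities; see [11], and [12] for sharp results of this kind. Bounding the score one coordinate at a time is standard in the analysis of the lasso [13]. From [1] I keep the comparison with $\ell(0)$ inside the model $J\cup J_0$, the use of convexity to get linear growth, and the global bound on the prior.

## 3. The proof

If $U$ is convex and $U(0)=0$, then
$$
U(\lambda x)\le\lambda U(x)\qquad(0\le\lambda\le1).\tag{1}
$$
Taking $\lambda=r/\|x\|$ shows that
$$
U\ge h\ \text{ on the sphere }\|x\|=r\quad\Longrightarrow\quad U(x)\ge h\|x\|/r\ \text{ for }\|x\|\ge r.\tag{2}
$$
Applying (1) to the function $e^y-1$ gives
$$
|e^y-1|\le e^{C\lambda}-1\le e^C\lambda\qquad(C\ge 0,\ \ 0\le\lambda\le1,\ \ |y|\le C\lambda).\tag{3}
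$$

### 3.1. A moment bound

For a function $U$ on $\mathbb R^d$, $d\ge1$, let $Z_U=\int e^{-U(x)}dx$. Let $\mathbb E_U$ denote expectation under the density $e^{-U}/Z_U$.

**Lemma 3.** *Let $U:\mathbb R^d\to[0,\infty)$ be convex, with $U(0)=0$ and $U\ge6d$ on the sphere $\|x\|=\rho$. Then $Z_U<\infty$ and $\mathbb E_U\|x\|^k\le2\rho^k$ for $1\le k\le3$.*

*Proof.* By (2) and $U\ge0$, every $x$ satisfies
$$
\frac{\|x\|}{\rho}\le1+\frac{U(x)}{6d}\le e^{U(x)/(6d)}.
$$
The first inequality shows that $Z_U<\infty$. Put $\lambda=1-\frac1{2d}$. The display and (1) give
$$
(\|x\|/\rho)^k\,e^{-U(x)}\le e^{-\lambda U(x)}\le e^{-U(\lambda x)}.
$$
The right side has integral $\lambda^{-d}Z_U$, and $\lambda^d\ge\frac12$ by Bernoulli's inequality. ∎

### 3.2. Proof of Theorem 2(i)

Let $s=\nabla\ell(\beta_0)$. By Taylor's formula,
$$
\ell(\beta_0+u)-\ell(\beta_0)=s^Tu-D(u),\qquad D(u)=\int_0^1(1-\tau)\,u^TH(\beta_0+\tau u)\,u\,d\tau .
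$$
If $u\in\mathbb R^{J\cup J_0}$ with $|J|\le q$, and $\|\beta_0+u\|\le a_0+1$, then (A1) and (A2) give
$$
\tfrac12nm\|u\|^2\le D(u)\le\tfrac12nM\|u\|^2.\tag{4}
$$

*The event.* A likelihood ratio has mean one and $D$ is not random, so $\mathbb E\,e^{s^Tu}=e^{D(u)}$. Take $u=\pm te_j$, where $e_j$ is a coordinate vector and $t=m/(4M\sqrt{2q})\le1$. For either sign, Markov's inequality and (4) give
$$
\mathbb P(\pm s_j>nMt)\le e^{-nMt^2+nMt^2/2}=e^{-nm^2/(64Mq)}.
$$
By a union bound, $\max_j|s_j|\le nMt$ with the probability stated in the theorem. We work on this event from now on. By Cauchy–Schwarz, every $u$ with at most $2q$ nonzero entries then satisfies
$$
|s^Tu|\le nMt\sqrt{2q}\,\|u\|=\tfrac14nm\|u\|.\tag{5}
$$

*The MLE.* Fix $J$ with $|J|\le q$, and consider the convex function $W(u)=\ell(\beta_0)-\ell(\beta_0+u)$ on $\mathbb R^{J\cup J_0}$. By (4) and (5), $W\ge nm/4$ on the unit sphere. By (2), $W(u)\ge nm\|u\|/4$ for $\|u\|\ge1$.

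If $\beta\in\mathbb R^J$ satisfies $\ell(\beta)\ge\ell(0)$, then (4) and (5) also give
$$
W(\beta-\beta_0)\le W(-\beta_0)\le\tfrac14nma_0+\tfrac12nMa_0^2 .
$$
Hence $\|\beta-\beta_0\|\le\max\{1,\ a_0+2Ma_0^2/m\}$, and so $\|\beta\|\le a$.

Thus the nonempty closed set $\{\beta\in\mathbb R^J:\ell(\beta)\ge\ell(0)\}$ lies in the ball of radius $a$. A maximizer therefore exists and lies in that ball. It is unique because $\ell$ is strictly concave on $\mathbb R^J$ by (A2). ∎

### 3.3. Proof of Theorem 2(ii)

For $J=\emptyset$ the approximation is exact, so let $d\ge1$. For $x\in\mathbb R^J$ put
$$
V(x)=\ell(\hat\beta_J)-\ell(\hat\beta_J+x),\qquad Q(x)=\tfrac12x^TH_J(\hat\beta_J)\,x,\qquad g(x)=\frac{f_J(\hat\beta_J+x)}{f_J(\hat\beta_J)}.
$$
Both $V$ and $Q$ are convex, nonnegative, and zero at the origin. Since $\nabla V(0)=0$,
$$
V(x)=\int_0^1(1-\tau)\,x^TH_J(\hat\beta_J+\tau x)\,x\,d\tau.\tag{6}
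$$
Because $\|\hat\beta_J\|\le a$ and $\rho\le1$, (A2) shows that $V$ and $Q$ are both at least $\frac12n\mu\rho^2=6d$ on the sphere $\|x\|=\rho$. So Lemma 3 applies to both. As $Z_Q=\bigl((2\pi)^d/\det H_J(\hat\beta_J)\bigr)^{1/2}$, we have
$$
\frac{\mathrm{Evidence}(J)}{\mathrm{Laplace}(J)}=\frac{Z_V}{Z_Q}\cdot\mathbb E_V\,g .
$$
Define $\xi=\log(Z_V/Z_Q)$ and $\eta=\mathbb E_V\,g-1$.

*The bound on $\xi$.* By (6) and (A3), $|V(x)-Q(x)|\le\frac16nK\|x\|^3$ for all $x$. Jensen's inequality and Lemma 3 give
$$
\xi=\log\mathbb E_Q\,e^{Q-V}\ge\mathbb E_Q(Q-V)\ge-\tfrac16nK\,\mathbb E_Q\|x\|^3\ge-\tfrac13nK\rho^3 .
$$
Exchanging $V$ and $Q$ gives the same lower bound for $-\xi$.

*The bound on $\eta$.* We claim that $|g(x)-1|\le B\|x\|$ for all $x$. For $\|x\|\le1$, (B1) gives $|\log g(x)|\le F_1\|x\|$, and the claim follows from (3). For $\|x\|>1$, it follows from $B\ge1$ and the bound
$$
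0\le g(x)\le e^{F_2}f_J(0)/f_J(\hat\beta_J)\le e^{F_2+F_1a}\le B,
$$
which uses (B2) and then (B1). Lemma 3 now gives $|\eta|\le B\,\mathbb E_V\|x\|\le2B\rho$. ∎

### 3.4. Proof of Theorem 1

Fix any $\nu>0$ and set
$$
a_{\rm MLE}=a,\qquad c_{\rm sample}=\max\left\{5,\ \frac{18}{\mu},\ \frac{64(\nu+2)M}{m^2}\right\}.
$$
For $p=1$ the asserted probability is zero and there is nothing to prove. Let $p\ge2$, so that $\log p>2/3$, and assume only that $n\ge c_{\rm sample}\,q^3\log p$.

The failure probability in Theorem 2 is then at most $2p\cdot p^{-\nu-2}\le p^{-\nu}$, which gives part (i).

We also have $n\ge12q/\mu$ and $n\ge3q^3$. Hence $\rho\le1$ and $\delta:=\sqrt{|J|^3/n}\le1$. Theorem 2(ii) gives $|\xi|\le C_1\delta$ and $|\eta|\le C_2\delta$, where
$$
C_1=\tfrac13K(12/\mu)^{3/2},\qquad C_2=2B(12/\mu)^{1/2}.
$$
By (3),
$$
\left|\frac{\mathrm{Evidence}(J)}{\mathrm{Laplace}(J)}-1\right|\le|e^\xi-1|+e^\xi|\eta|\le e^{C_1}(1+C_2)\sqrt{\frac{|J|^3}{n}} .
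$$
Since $n\ge3$, we have $\log n\ge1$, and part (ii) follows with $c_{\rm Laplace}=e^{C_1}(1+C_2)$. As required, this is the only constant in Theorem 1 that depends on $F_1$ and $F_2$. ∎

## References

1. R. F. Barber, M. Drton and K. M. Tan. Laplace approximation in high-dimensional Bayesian regression. In *Statistical Analysis for High-Dimensional Data: The Abel Symposium 2014*, Springer, 2016, 15–36. arXiv:1503.08337.
2. R. Foygel and M. Drton. Bayesian model choice and information criteria in sparse generalized linear models. arXiv:1112.5635.
3. R. F. Barber and M. Drton. High-dimensional Ising model selection with Bayesian information criteria. *Electronic Journal of Statistics* 9 (2015), 567–607.
4. T. Helin and R. Kretschmann. Non-asymptotic error estimates for the Laplace approximation in Bayesian inverse problems. arXiv:2012.06603.
5. V. Spokoiny. Dimension free non-asymptotic bounds on the accuracy of high dimensional Laplace approximation. arXiv:2204.11038.
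6. Anya Katsevich and V. Spokoiny. A unified theory of the high-dimensional Laplace approximation with application to Bayesian inverse problems. arXiv:2509.07952.
7. Anya Katsevich. The Laplace asymptotic expansion in high dimensions. arXiv:2406.12706.
8. Alexander Katsevich and Anya Katsevich. High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.
9. J. Lee, M. Chae and R. Martin. Advances in Bayesian model selection consistency for high-dimensional generalized linear models. arXiv:2408.04359.
10. B. Reible, C. Hartmann and L. Delle Site. Two-sided Bogoliubov inequality to estimate finite size effects in quantum molecular simulations. arXiv:2111.10282.
11. B. Klartag and V. D. Milman. Geometry of log-concave functions and measures. *Geometriae Dedicata* 112 (2005), 169–182.
12. M. Fradelizi, M. Madiman and L. Wang. Optimal concentration of information content for log-concave densities. arXiv:1508.04093.
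13. P. Bühlmann and S. van de Geer. *Statistics for High-Dimensional Data*. Springer, 2011.
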